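# Implicitization of rational maps by small approximation complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr T$ be an $m$-dimensional arithmetically Cohen–Macaulay projective variety. Let $\varphi:\mathscr T\dashrightarrow\mathbb P^{m+1}$ be a generically finite map, given by forms of degree $d$, whose base locus is finite and locally an almost complete intersection. By a theorem of Botbol, a graded strand of the approximation complex of cycles computes the implicit equation of the image. For large $d$, its last matrix has about $m^m/m!$ times $d^m\deg\mathscr T$ rows, and this factor grows like $e^m$.

Under the same hypotheses, and in any characteristic, we construct an explicit acyclic subcomplex with the same determinant for which the factor is at most $(11/3)^{m/2}<1.915^m$. We also show that, on $\mathbb P^m$, an exponential factor cannot be avoided with monomial supports, and that no choice of polytope brings it below $1.707^m/(m+1)$.

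## Introduction

Since Cayley and Macaulay, the matrices of elimination theory have usually been much larger than the degree of the polynomial they compute. This also happens when one passes from a parametrization of a hypersurface to its implicit equation. There the size matters for a second reason: in geometric modeling, the matrix is often kept as a substitute for the equation.

The syzygy approach to this problem began with Sederberg and Chen [SC95]. Busé and Jouanolou [BJ03] expressed it through the approximation complexes of [HSV83]. It was refined in [BC05, BCJ09] and carried over to toric surfaces in [BDD09].

Botbol's thesis treats an arbitrary arithmetically Cohen–Macaulay variety $\mathscr T$ of dimension $m$, with coordinate ring $A$. Let $\varphi$ be as in the abstract, and let $H$ be its implicit equation. Then [Bot10, Cor. 3.3.10] states that
$$\det((\mathcal Z_\bullet)_\nu)=H^{\deg(\varphi)}G$$
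for $\nu$ beyond an explicit bound. The factor $G$ comes from the base points that are not complete intersections. For $d\ge m$ the bound is
$$\nu_0=m(d-1)+r,\qquad r=\operatorname{reg}A .$$
A version for Cox rings is [Bot10, Thm. 7.3.4].

Set $D=d^m\deg\mathscr T$, which is the degree of the determinant when there are no base points. For large $d$, the last matrix $M_{\nu_0}$ of the complex has about $(m^m/m!)D$ rows. The known refinements do not change this growth on $\mathbb P^m$:

- Base points allow one to lower $\nu_0$ by at most $d$, and the resulting bound is sharp [BC05], [BCJ09, Prop. 2].
- Chen and Wang [CW26], following [ZSCC03], restrict the coefficients of the syzygies to a saturated ideal containing the base ideal. In a given degree this removes at most $D$ rows, and none if there are no base points.
- Matrices with fewer rows are given in [BCS10, CW26], but their entries are not all linear.

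We restrict the coefficients to an ideal that is unrelated to the base locus. It is a product of powers of linear ideals, one for each internal node of a binary tree. Theorem 4.1 gives a subspace $U\subset A_{\nu_0}$ with
$$\dim U\le (11/3)^{m/2}\,(m+1)^{2r/(3d)}\,D$$
such that the Koszul cycles with coefficients in $U$ form an acyclic complex of determinant $H^{\deg(\varphi)}G$. The middle factor tends to $1$ as $d$ grows.

On $\mathbb P^m$ we have $r=0$, and $U$ is spanned by the monomials in a polytope. The number of rows drops from $\binom{md}{m}$ to at most $(11/3)^{m/2}d^m$, an exponential saving for every $d\ge2$.

The choice of a good polytope is discussed in [Bot10, Ex. 3.6.4 and §5.1]. Theorem 5.1 shows how much any choice can achieve. For large $d$, the best factor obtainable from a polytope on $\mathbb P^m$ lies between
$$\frac{(1+1/\sqrt2)^m}{m+1}\qquad\text{and}\qquad(11/3)^{m/2}.$$

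### Organization

Section 1 fixes the notation. Section 2 proves a vanishing theorem for our ideals and shows how such a theorem yields an implicitization formula. Section 3 bounds their Hilbert functions. Section 4 contains the main theorem and its versions for Cox rings and resultants. Section 5 proves the lower bounds. Examples and final remarks follow.

## 1. General setting

Let $\mathbb K$ be an infinite field and $m\ge1$. Varieties are integral. Let $\mathscr T\subset\mathbb P^N$ be an $m$-dimensional variety with Cohen–Macaulay coordinate ring $A$, and let
$$\varphi=(h_0:\dots:h_{m+1}):\mathscr T\dashrightarrow\mathbb P^{m+1},\qquad h_i\in A_d,$$
be generically finite. We write $H\in\mathbb K[\mathbf T]=\mathbb K[T_0,\dots,T_{m+1}]$ for an irreducible equation of its closed image. We assume that the base locus $B$ is finite and locally an almost complete intersection, that is, locally defined by at most $m+1$ equations. Determinants of complexes are taken up to a nonzero constant.

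**Definition 1.1.** Let $V=\mathbb K^{m+2}$ and let $U\subset A_\nu$ be a subspace. Let $Z_p(U)\subset\bigwedge^pV\otimes U$ be the kernel of the Koszul differential of $h_0,\dots,h_{m+1}$, and set
$$\mathcal Z_p(U)=Z_p(U)\otimes\mathbb K[\mathbf T](-p).$$
The Koszul differential of $T_0,\dots,T_{m+1}$ makes $\mathcal Z_\bullet(U)$ a complex. We denote by $M(U)$ the matrix of $\mathcal Z_1(U)\to\mathcal Z_0(U)$.

Thus $\mathcal Z_\bullet(U)$ is a subcomplex of $(\mathcal Z_\bullet)_\nu=\mathcal Z_\bullet(A_\nu)$. The matrix $M(U)$ has linear entries and $\dim U$ rows. Its columns correspond to the syzygies $\sum u_ih_i=0$ with $u_i\in U$, so it is computed from a linear system in $(m+2)\dim U$ unknowns.

We call $M(U)$ a *representation matrix* if its rank at a point is smaller than $\dim U$ exactly when $H$ vanishes there.

The same definitions apply when the $h_i$ are sections of a line bundle and $U$ is the space of sections of a coherent sheaf.

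## 2. Homological algebra tools

### 2.1. The ideal of a binary tree

Let $S=\mathbb K[x_0,\dots,x_m]$. A *tree* will be a rooted tree with leaves $0,\dots,m$ in which every internal node has two children. We identify a node with the set of leaves below it. A node $v$ contains exactly $|v|-1$ internal nodes. Put
$$\mathfrak p_v=(x_i:i\in v),\qquad a(v)=\sum_{i\in v}a_i,\qquad |a|=\sum_ia_i .$$
Products and sums indexed by nodes run over the internal nodes.

**Lemma 2.1.** *Let $k_v\ge0$ be integers. A monomial $x^a$ lies in $\prod_v\mathfrak p_v^{k_v}$ if and only if $a(v)\ge\sum_{w\subseteq v}k_w$ for every internal node $v$.*

*Proof.* The inequalities are necessary because $\mathfrak p_w\subset\mathfrak p_v$ for $w\subseteq v$.

For the converse, use induction on the tree. The monomial is divisible by a generator of the product attached to each of the two subtrees of the root. These two generators involve disjoint sets of variables. By the inequality at the root, the quotient by both has degree at least $k_{\rm root}$. ∎

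**Definition 2.2.** The ideal of a tree $\tau$, for the degree $d$, is $J=J_\tau=\prod_v\mathfrak p_v^{\,d-1}$.

It is generated in degree $m(d-1)$, and
$$x^a\in J\iff a(v)\ge(|v|-1)(d-1)\ \text{ for all }v. \tag{1}$$
The Newton polytope of its generators is a Minkowski sum of coordinate simplices. Such polytopes are studied in [Pos09].

We will use a theorem of Conca and Herzog [CH03, Thm. 3.1]: *a product of $k$ nonzero ideals generated by linear forms has Castelnuovo–Mumford regularity $k$.* The point of the next proof is to apply it to the variables $x_i^d$. This makes the vanishing range grow by $d$, instead of $1$, with each cohomological degree.

**Proposition 2.3.**

1. *$H^0(\mathbb P^m,\tilde J(t))=J_t$ for $t\ge m(d-1)$.*
2. *If $\mathcal G$ is a $0$-regular vector bundle on $\mathbb P^m$, then $H^i(\tilde J\otimes\mathcal G(t))=0$ for all $i\ge1$ and $t\ge m(d-1)-id$.*

*Proof.* The first assertion holds because $\operatorname{reg}J=m(d-1)$.

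For the second, suppose first that $\mathcal G=\mathcal O$. Put $y_i=x_i^d$. As a module over $\mathbb K[y]$,
$$J=\bigoplus_{c\in\{0,\dots,d-1\}^{m+1}}x^c\,J^{(c)},$$
where $J^{(c)}$ is a monomial ideal of $\mathbb K[y]$. Fix $c$ and put $c_i'=d-1-c_i$. By (1), $y^q\in J^{(c)}$ if and only if $d\,q(v)\ge c'(v)-(d-1)$ for all $v$. This is the same as
$$q(v)\ge n_v:=\lfloor c'(v)/d\rfloor\quad\text{for all }v .$$

We have $n_v=0$ at the leaves. If $v$ has children $v'$ and $v''$, then $k_v:=n_v-n_{v'}-n_{v''}$ is $0$ or $1$. Also $\sum_{w\subseteq v}k_w=n_v$. Lemma 2.1 therefore gives
$$J^{(c)}=\prod_v(y_i:i\in v)^{k_v}.$$
Hence $J^{(c)}$ has regularity $\lfloor|c'|/d\rfloor$.

The direct image of $\tilde J(t)$ under the finite map $(x_i)\mapsto(x_i^d)$ is
$$\bigoplus_{|c|\equiv t \bmod d}\widetilde{J^{(c)}}\Big(\frac{t-|c|}{d}\Big).$$
If $t\ge m(d-1)-id$, then $t-|c|\ge|c'|-(d-1)-id$. The integer $(t-|c|)/d$ is then at least $\lfloor|c'|/d\rfloor-i$. So $H^i$ vanishes on every summand.

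A general $0$-regular bundle $\mathcal G$ has a finite resolution whose $k$-th term is a sum of copies of $\mathcal O(-k)$. This resolution is locally split, so it stays exact after tensoring with $\tilde J(t)$. The first case gives $H^{i+k}(\tilde J(t-k))=0$ for all $k\ge0$, and the claim follows. ∎

### 2.2. Approximation complexes with coefficients in a sheaf

The following result adapts the arguments of [BJ03, Bot10] to coefficients in a sheaf. The freedom to choose such a sheaf is familiar from the theory of Chow forms [ES03].

**Proposition 2.4.** *Let $\mathscr X$ be an $m$-dimensional Cohen–Macaulay projective variety with a line bundle $L$. Let $h_0,\dots,h_{m+1}\in H^0(L)$ define a generically finite map $\varphi$ whose base locus $B$ is finite and locally an almost complete intersection.*

*Let $\mathcal F$ be a coherent sheaf, invertible on a nonempty open set containing $B$, such that*
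$$H^i(\mathcal F\otimes L^{-j})=0\qquad\text{for }1\le j\le i. \tag{2}$$
*Put $U=H^0(\mathcal F)$. Then $\mathcal Z_\bullet(U)$ is acyclic, and*
$$\det\mathcal Z_\bullet(U)=\gcd(\text{maximal minors of }M(U))=H^{\deg(\varphi)}G .$$
*The form $G$ does not depend on $\mathcal F$, and it is constant if $B$ is locally a complete intersection. The rank of $M(U)$ is smaller than $\dim U$ exactly on $V(HG)$.*

*Proof.* Let $\mathcal I$ be the ideal sheaf of $B$. Consider the Koszul complex $\mathcal K_q=\bigwedge^qV\otimes L^{-q}\otimes\mathcal F$, with cycles $\mathcal C_q$ and boundaries $\mathcal B_q$. Its homology is supported on $B$, and $Z_p(U)=H^0(\mathcal C_p\otimes L^p)$.

*Step 1: $H^i(\mathcal C_p\otimes L^p)=0$ for $i\ge1$ and $p\ge0$.* For $k\ge0$ there are maps
$$H^{i+k}(\mathcal C_{p+k}\otimes L^p)\longleftarrow H^{i+k}(\mathcal B_{p+k}\otimes L^p)\longrightarrow H^{i+k+1}(\mathcal C_{p+k+1}\otimes L^p).$$
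The left one is surjective because $B$ is finite. The right one is injective because $H^{i+k}(\mathcal F\otimes L^{-k-1})=0$. Descending induction on $k$ proves the claim.

*Step 2: acyclicity.* The sheaves $\mathcal C_p\otimes L^p\otimes\mathbb K[\mathbf T](-p)$ form a resolution of $\mathcal F\otimes\operatorname{Sym}(\mathcal I\otimes L)$. We check this locally.

At a point of $B$, the sheaf $\mathcal F$ is invertible. The ideal $\mathcal I$ is generated there by a regular sequence followed by at most one more element. This is a proper sequence, so the approximation complex is acyclic; see [HSV83] or [Bot10, Prop. 1.5.1 and Thm. 1.6.7].

Away from $B$, the approximation complex with coefficients in $\mathcal O$ is the Koszul complex of the subbundle $\ker(V\otimes\mathcal O\to L)$. In $\mathbf T$-degree $t$ it resolves $L^t$ by vector bundles. Both it and the Koszul complex of the $h_i$ are locally split there, so we may tensor with $\mathcal F$.

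By Step 1, the resolution stays exact on global sections. Thus $\mathcal Z_\bullet(U)$ is a free resolution of
$$\Lambda=\bigoplus_{t\ge0}H^0\big(\mathcal F\otimes\operatorname{Sym}^t(\mathcal I\otimes L)\big).$$

*Step 3: the determinant.* Let $Y=\operatorname{Proj}\operatorname{Sym}(\mathcal I\otimes L)\subset\mathscr X\times\mathbb P^{m+1}$, with projections $\pi_1$ and $\pi_2$. Then $\tilde\Lambda=\pi_{2*}\pi_1^*\mathcal F$.

One component of $Y$ is the closed graph of $\varphi$. Over the complete intersection points of $B$, the scheme $Y$ coincides with this graph. Each other point $x\in B$ contributes a hyperplane in $\{x\}\times\mathbb P^{m+1}$. So all components have dimension $m$, and each maps onto a hypersurface. In particular, $\Lambda$ is a torsion module.

Over a codimension one point of $\mathbb P^{m+1}$, the scheme $Y$ has only generic points of its components. At these points $\pi_1^*\mathcal F$ is invertible. The divisor of $\Lambda$ is therefore $\pi_{2*}[Y]$, whatever $\mathcal F$ is.

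The graph contributes $H^{\deg(\varphi)}$ to this divisor, and we let $G$ be the contribution of the hyperplanes. By [GKZ94, App. A], the determinant of the resolution and the gcd of the maximal minors both define this divisor.

Finally, the support of $\tilde\Lambda$ contains $V(HG)$ and is contained in $\pi_2(Y)=V(HG)$. This proves the assertion about the rank. ∎

## 3. Hilbert functions and volumes

For a tree $\tau$ with $n$ leaves and an integer $s\ge0$, put
$$N_\tau(s)=\dim(J_\tau)_{(n-1)(d-1)+s}.$$
For a single leaf, $N_\tau=1$. If the root has subtrees $\tau'$ and $\tau''$, then (1) gives
$$N_\tau(s)=\sum_{t=0}^{s+d-1}N_{\tau'}(t)\,N_{\tau''}(s+d-1-t). \tag{3}$$

**Definition 3.1.** If $n=2^k$, let $\tau_n$ be the complete binary tree with $n$ leaves. If $n=2^k+n'$ with $0<n'<2^k$, let $\tau_n$ be the tree whose root has subtrees $\tau_{2^k}$ and $\tau_{n'}$.

**Proposition 3.2.** *For all $d\ge1$ and $s\ge0$,*
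$$N_{\tau_{m+1}}(s)\le(11/3)^{m/2}\,(m+1)^{2s/(3d)}\,d^m .$$

*Proof.* For real $s\ge0$, define $F_\tau=1$ for a leaf, and
$$F_\tau(s)=\int_0^{1+s}F_{\tau'}(t)\,F_{\tau''}(1+s-t)\,dt .$$
These functions are nondecreasing. For $u\in[t/d,(t+1)/d]$ we thus have
$$F_{\tau'}(t/d)\,F_{\tau''}((s+d-1-t)/d)\le F_{\tau'}(u)\,F_{\tau''}(1+s/d-u).$$
By (3) and induction, $N_\tau(s)\le d^{\,n-1}F_\tau(s/d)$.

Put $\theta=\sqrt{11/3}$, $\alpha=5/11$ and $y=1+s$. We need three inequalities for $s\ge0$:
$$1+y+\frac{y^2}{6}\le\theta^2e^{\alpha(s-1)},\qquad y\le\theta e^{\alpha s},\qquad y+\frac{y^2}{2}\le\theta^2e^{\alpha s}. \tag{4}$$

- The polynomial $1+y+y^2/6$ has negative real roots, so it is log-concave for $y\ge0$. At $y=2$ its value is $11/3$ and its logarithmic derivative is $5/11$. This gives the first inequality.
- The maximum of $(1+s)e^{-\alpha s}$ is $2.2\,e^{-6/11}<1.3$. This gives the second.
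- We have $y+y^2/2\le(2+s)^2/2$, and the maximum of $\frac12(2+s)^2e^{-\alpha s}$ is $9.68\,e^{-12/11}<3.3$. This gives the third.

Write $F_n=F_{\tau_n}$. We claim that, for $k\ge1$,
$$F_{2^k}(s)\le\theta^{2^k-2}(1+s)\,e^{\alpha(k-1)(s-1)} . \tag{5}$$
For $k=1$ this is an equality. The inductive step follows from
$$\int_0^y(1+t)(1+y-t)\,dt=y\Big(1+y+\frac{y^2}6\Big)$$
and the first inequality in (4).

Next we show by induction that
$$F_n(s)\le\theta^{n-1}e^{\alpha ks},\qquad k=\lfloor\log_2n\rfloor .$$
This is clear for $n=1$. For $n=2^k>1$ it follows from (5) and the second inequality in (4). For $n=2^k+n'$ with $0<n'<2^k$, we have $F_{n'}(t)\le\theta^{n'-1}e^{\alpha(k-1)t}$. With (5), this gives
$$F_n(s)\le\theta^{n-3}e^{\alpha(k-1)s}\int_0^y(1+t)\,dt,$$
and the third inequality in (4) completes the induction.

Since $\alpha/\log2<2/3$, we have $e^{\alpha k}\le n^{2/3}$. Now take $n=m+1$. ∎

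## 4. The implicitization problem

From now on $J$ is the ideal of $\tau_{m+1}$. In the setting of Section 1, choose a system of parameters $x_0,\dots,x_m\in A_1$, none of which vanishes at a base point. General linear forms will do. We regard $S$ as a subring of $A$.

**Theorem 4.1.** *Let $r=\operatorname{reg}A$, $\nu_0=m(d-1)+r$ and $U=(JA)_{\nu_0}$. Then $\mathcal Z_\bullet(U)$ is an acyclic subcomplex of $(\mathcal Z_\bullet)_{\nu_0}$, and for all $\nu\ge\nu_0$,*
$$\det\mathcal Z_\bullet(U)=\det((\mathcal Z_\bullet)_\nu)=H^{\deg(\varphi)}G .$$
*This polynomial is the gcd of the maximal minors of $M(U)$. The number of rows of $M(U)$ is at most*
$$(11/3)^{m/2}\,(m+1)^{2r/(3d)}\,d^m\deg\mathscr T .$$
*If the base locus is locally a complete intersection, then $G=1$ and $M(U)$ is a representation matrix.*

*Proof.* Since $A$ is Cohen–Macaulay, $A\cong\bigoplus_lS(-a_l)$. There are $\deg\mathscr T$ summands, and $0\le a_l\le r$.

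Let $\chi:\mathscr T\to\mathbb P^m$ be the corresponding finite flat map, and put $\mathcal F=\chi^*\tilde J(\nu_0)$. This sheaf is invertible wherever $x_0\cdots x_m\ne0$, hence near $B$. The bundle $\mathcal G=\chi_*\mathcal O(r)=\bigoplus_l\mathcal O(r-a_l)$ is $0$-regular, and
$$\chi_*\big(\mathcal F(-jd)\big)=\tilde J\otimes\mathcal G\big(m(d-1)-jd\big).$$
By Proposition 2.3, $\mathcal F$ satisfies (2) for $L=\mathcal O(d)$, and
$$H^0(\mathcal F)=\bigoplus_lJ_{\nu_0-a_l}=U .$$

The decomposition of $A$ also shows that $\mathcal O(\nu)$ satisfies (2) for $\nu\ge\nu_0$. Apply Proposition 2.4 to both sheaves. Finally, $\dim U=\sum_lN_{\tau_{m+1}}(r-a_l)$, and Proposition 3.2 bounds each term. ∎

**Remark 4.2.** On $\mathbb P^m$, the space $U$ is spanned by the monomials of degree $m(d-1)$ that satisfy (1). For every $d\ge2$,
$$\dim A_{\nu_0}=\binom{md}{m}\ge\binom{2m}{m}\frac{d^m}{2^m}\ge\frac{(2d)^m}{2\sqrt m}.$$
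Hence $\dim U/\dim A_{\nu_0}\le2\sqrt m\,(11/12)^{m/2}$, uniformly in $d$.

In the toric case no embedding is needed, and the degree of the map need not be a multiple of another class.

**Corollary 4.3.** *Let $\mathscr X$ be a normal projective toric variety of dimension $m$ with Cox ring $R$. Let $\rho$ and $\lambda$ be Cartier classes, and $d\ge1$, with $\lambda$ ample and $d\lambda-\rho$ nef. Let $h_0,\dots,h_{m+1}\in R_\rho$ be as in Proposition 2.4. Then there is a subspace $U\subset R_{md\lambda}$ with*
$$\dim U\le(11/3)^{m/2}(m+1)^{2m/(3d)}(d\lambda)^m$$
*such that $\mathcal Z_\bullet(U)$ is acyclic with determinant $H^{\deg(\varphi)}G$.*

*Proof.* The variety $\mathscr X$ is Cohen–Macaulay and $\lambda$ is globally generated. So general $x_0,\dots,x_m\in R_\lambda$ define a finite flat map $\chi:\mathscr X\to\mathbb P^m$ of degree $\lambda^m$, and none of them vanishes at a base point.

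Nef line bundles on $\mathscr X$ have no higher cohomology [CLS11, Thm. 9.2.3]. Therefore
$$\mathcal G_j=\chi_*\mathcal O\big(m\lambda+j(d\lambda-\rho)\big)$$
is a $0$-regular bundle for every $j\ge0$. Put $\mathcal F=\chi^*\tilde J(md)$. Then
$$\chi_*\big(\mathcal F(-j\rho)\big)=\tilde J\otimes\mathcal G_j\big(m(d-1)-jd\big).$$
So (2) holds, and Proposition 2.4 applies to $U=H^0(\mathcal F)$.

The normal semigroup ring $\bigoplus_tR_{t\lambda}$ is Cohen–Macaulay, hence free over $S$. Its $\lambda^m$ generators have degree at most $m$, because $\mathcal G_0$ is $0$-regular. The bound follows as in Theorem 4.1. ∎

The same ideal shrinks Macaulay's matrix for $m+1$ forms of degree $d$, which has $\binom{(m+1)d}{m}$ rows.

**Corollary 4.4.** *Forms $g_0,\dots,g_m\in S_d$ have no common zero in $\mathbb P^m(\overline{\mathbb K})$ if and only if the Sylvester map*
$$(J_{m(d-1)})^{m+1}\longrightarrow J_{m(d-1)+d},\qquad(u_i)\mapsto\sum u_ig_i,$$
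*is surjective. Its target has dimension at most $(11/3)^{m/2}(m+1)^{2/3}d^m$.*

*Proof.* Suppose there is no common zero, and put $\mathcal F=\tilde J(m(d-1))$. The Koszul complex of the $g_i$ stays exact after tensoring with $\mathcal F(d)$. Since $H^i(\mathcal F(-id))=0$ for $i\ge1$, its last map is surjective on global sections.

Conversely, surjectivity gives $x_i^dJ\subset(g_0,\dots,g_m)J$. By the determinant trick, a power of each $x_i$ lies in $(g_0,\dots,g_m)$.

The bound is Proposition 3.2 with $s=d$. ∎

Smaller resultant matrices are known if Bezoutian entries are allowed [DD01]. For matrices of Sylvester type, the question of minimal supports is raised in [CE22, §5].

## 5. Lower bounds for monomial supports

Let $d\ge2$, and let $g\in S_d$ have all its coefficients nonzero. Consider the morphism
$$\varphi=(x_0^d:\dots:x_m^d:g):\mathbb P^m\to\mathbb P^{m+1}.$$
For a nonempty set $E$ of exponent vectors of one and the same degree, which may be arbitrary, let $U_E$ be the span of the corresponding monomials.

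**Theorem 5.1.** *Suppose that $M(U_E)$ is a representation matrix for this map.*

1. *We have $|E|\ge1.01^{\,m-800}\,d^m$.*
2. *If $E$ is the set of all lattice points of a polytope, then, for fixed $m$ and $d\to\infty$,*
$$|E|\ge\Big(\frac{(1+1/\sqrt2)^m}{m+1}-o(1)\Big)d^m .$$

The support given by (1) is of the kind considered in part 2. The proof of the theorem occupies the rest of this section.

### 5.1. Absorbing sets

Let $e_0,\dots,e_m$ be the standard basis of $\mathbb R^{m+1}$ and $\Delta$ its convex hull.

**Definition 5.2.** A nonempty finite set $E\subset\mathbb Z^{m+1}$, on which $|a|$ is constant, is *$d$-absorbing* if the following holds. For every $a\in E$ and every $b\in\mathbb N^{m+1}$ with $|b|=d$, there is an $i$ with $a+b-de_i\in E$.

A nonempty compact convex set $Q\subset\mathbb R^{m+1}$, on which the sum of the coordinates is constant, is *absorbing* if $Q+\Delta\subset\bigcup_i(Q+e_i)$.

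Both notions are invariant under translation. Related invariant sets occur in the chairman assignment problem and in error diffusion [AKM+05].

**Lemma 5.3.** *The set $E$ of Theorem 5.1 is $d$-absorbing.*

*Proof.* The point $(0:\dots:0:1)$ is not in the image of $\varphi$, so $M(U_E)$ is surjective there. This says that $gU_E\subset\sum_ix_i^dU_E$. The right side is spanned by monomials, and every monomial of degree $d$ occurs in $g$. ∎

**Lemma 5.4.** *Let $E$ be $d$-absorbing, with $m\ge1$ and $\min_Ea_i=0$. For each integer $0\le s<d$, the slice $E\cap\{a_i=s\}$ is a $d$-absorbing subset of $\mathbb Z^m$. The same holds for absorbing convex sets and real $0\le s<1$.*

*Proof.* Take $a\in E$ with $a_i=0$, and $b$ with $b_i=s$. The index supplied by the definition cannot be $i$, since $s-d<0$. So the slice is nonempty.

Now take $a$ in the slice and $b$ with $b_i=0$. Again the index cannot be $i$, so the slice is absorbing. The convex case is identical. ∎

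### 5.2. Arbitrary supports

*Proof of Theorem 5.1, part 1.* Let $\mu_m$ be the least cardinality of a $d$-absorbing subset of $\mathbb Z^{m+1}$, so that $\mu_0=1$. Put $\sigma=\mu_m/(d\mu_{m-1})$. By Lemma 5.4, $\sigma\ge1$. It suffices to show that $\sigma>1.01$ when $m\ge800$.

Let $E$ have $\mu_m$ elements, and translate it so that every coordinate has minimum $0$. Put $k=\lfloor d/2\rfloor$ and $\eta=k/d\in[1/3,1/2]$. For $a\in E$, define subsets of $\{1,\dots,m\}$ by
$$C(a)=\{i:d-k\le a_i<d\},\qquad L(a)=\{i:a_i\ge d\}.$$
Each slice in Lemma 5.4 contains at least a fraction $1/(\sigma d)$ of $E$. So the average of $|C(a)|$ over $E$ is at least $m\eta/\sigma$, and the average of $|L(a)|$ is at most $m(1-1/\sigma)$.

Let a bar denote deletion of the coordinate of index $0$. Consider the pairs $(a,P)$ with $a\in E$ and $L(a)\subset P\subset L(a)\cup C(a)$. To each attach the vector
$$y=\bar a+k\sum_{i\in P}\bar e_i .$$
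This vector determines the pair, because $P=\{i:y_i\ge d\}$.

Put $t=\lceil\eta|P|\rceil$. The vector $k\sum_{i\in P}e_i+(td-k|P|)e_0$ is a sum of $t$ nonnegative integer vectors of degree $d$. Applying Definition 5.2 $t$ times gives
$$y=\bar a'+dq,\qquad a'\in E,\quad q\in\mathbb N^m,\quad|q|\le t\le\eta|P|+1 .$$
Distinct pairs $(a,P)$ yield distinct pairs $(a',q)$. So, for $0<z<1$,
$$z\sum_{a\in E}(1+z^\eta)^{|C(a)|}z^{\eta|L(a)|}=\sum_{(a,P)}z^{\eta|P|+1}\le\sum_{(a',q)}z^{|q|}=\frac{|E|}{(1-z)^m}.$$

Divide by $|E|$, take logarithms and apply Jensen's inequality. We obtain
$$\frac\eta\sigma\Big(\log(1+z^\eta)-(\sigma-1)\log\frac1z\Big)\le\log\frac1{1-z}+\frac1m\log\frac1z .$$

Take $z=1/100$. If $\sigma\le1.01$, the left side is at least
$$\frac{\log1.1-0.01\log100}{3.03}>0.016 .$$
If $m\ge800$, the right side is less than $0.016$. Hence $\sigma>1.01$ for $m\ge800$. ∎

### 5.3. Polytopes

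We measure a subset of a hyperplane $\sum u_i=\text{const}$ by the Lebesgue measure of its projection forgetting one coordinate. The choice of coordinate does not matter. For $m=0$, a point has volume $1$.

**Proposition 5.5.** *An absorbing convex subset of $\mathbb R^{m+1}$ has volume at least $\beta^m/(m+1)$, where $\beta=1+1/\sqrt2$.*

*Proof.* Let $\omega_m$ be the infimum of these volumes, so that $\omega_0=1$. Let $Q$ be absorbing, with $m\ge1$, and translate it so that every coordinate has minimum $0$. By induction $\omega_{m-1}>0$. Put $\sigma=\operatorname{vol}(Q)/\omega_{m-1}$, which is at least $1$ by Lemma 5.4. It suffices to prove that $\sigma\ge\beta m/(m+1)$.

Let $\kappa$ be the sum of the coordinates on $Q$. We first show that $\kappa\ge m$. Choose $y\in[0,1)^{m+1}$ whose coordinate sum lies in $[m,m+1)$ and is congruent to $\kappa$ modulo $1$. After adding a large integer vector, $y$ lies in $Q+t\Delta$ for some integer $t$. Iterating the definition gives $Q+t\Delta\subset Q+\mathbb Z^{m+1}$. So some $u\in Q$ is congruent to $y$ modulo $\mathbb Z^{m+1}$. Since $u\ge0$, we have $u\ge y$, and thus $\kappa\ge m$.

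Consequently some coordinate $u_i$ has mean at least $m/(m+1)$ on $Q$. Let $\Phi(s)$ be the fraction of the volume of $Q$ on which $u_i\ge s$. By Lemma 5.4, the density of $u_i$ is at least $1/\sigma$ on $[0,1)$. Therefore
$$\Phi(s)\le1-s/\sigma\qquad\text{for }0\le s\le1 .$$

By the Brunn–Minkowski inequality, $\Phi$ is log-concave. If $\Phi(1)>0$, the left derivative of $\log\Phi$ at $1$ is at most $-1/(\sigma\Phi(1))$. It follows that
$$\int_1^\infty\Phi\le\sigma\Phi(1)^2\le\frac{(\sigma-1)^2}{\sigma}.$$
This also holds if $\Phi(1)=0$. Hence
$$\frac m{m+1}\le\int_0^\infty\Phi\le1-\frac1{2\sigma}+\frac{(\sigma-1)^2}{\sigma},$$
which can be rewritten as
$$(\beta-\sigma)\big(\sigma-1+1/\sqrt2\big)\le\frac{\sigma}{m+1}.$$

For $\sigma\ge1$ we have $\sigma\le\sqrt2\,(\sigma-1+1/\sqrt2)$. So $\beta-\sigma\le\sqrt2/(m+1)\le\beta/(m+1)$, as required. ∎

*Proof of Theorem 5.1, part 2.* Let $E_d$ be $d$-absorbing sets, each consisting of all lattice points of its convex hull. Suppose that $|E_d|/d^m\to\ell<\infty$ along a sequence $d\to\infty$. We must show that $\ell\ge\beta^m/(m+1)$. Translate so that $0\in E_d$, and put $Q_d=\operatorname{conv}(E_d)/d$. These sets lie in the hyperplane $W=\{\sum u_i=0\}$.

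We first bound their widths from below. Every nonzero linear form on $W$ is proportional to the restriction of a form $w$ with $\min_iw(e_i)=0$ and $\max_iw(e_i)=1$. The values $w(e_i)$ leave a gap of length at least $1/m$ in $[0,1]$. As $b$ runs over the exponents of degree $d$, the values $w(b/d)$ include all multiples of $1/d$ in $[0,1]$. So we can choose $b$ with
$$|w(b/d-e_i)|\ge\frac1{2m}-\frac1d\quad\text{for all }i .$$
The set $Q_d$ contains $0$ and one of the points $b/d-e_i$. Thus, for large $d$, the widths of $Q_d$ in $W$ are bounded below by a positive constant.

By John's theorem, $Q_d$ then contains a ball of $W$ whose radius $\varepsilon>0$ does not depend on $d$. The diameters of the $Q_d$ are bounded. Otherwise, by convexity, $Q_d$ would contain arbitrarily many disjoint balls of radius $\varepsilon/2$, and $|E_d|/d^m$ would be unbounded.

By Blaschke's selection theorem, a subsequence of the $Q_d$ converges to a convex body $Q\subset W$ with nonempty interior. Along it, $E_d/d$ converges to $Q$ in the Hausdorff metric, and $\ell=\operatorname{vol}(Q)$. Passing to the limit in Definition 5.2 shows that $Q$ is absorbing. Proposition 5.5 concludes the proof. ∎

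## 6. Examples

**Example 6.1.** Let $\varphi:\mathbb P^3\to\mathbb P^4$ be given by five quadrics without common zeros. Here
$$J=(x_0,x_1)(x_2,x_3)(x_0,x_1,x_2,x_3),$$
and $U$ is spanned by the $12$ cubic monomials that involve both pairs of variables.

The complexes $(\mathcal Z_\bullet)_3$ and $\mathcal Z_\bullet(U)$ are linear resolutions of $\bigoplus_tS_{3+2t}$ and $\bigoplus_tJ_{3+2t}$. The Hilbert functions of these modules are $\binom{2t+6}{3}$ and $\binom{2t+6}{3}-2(2t+4)$. So the ranks of the two complexes are
$$0\to4\to20\to40\to44\to20\qquad\text{and}\qquad0\to4\to16\to12 .$$
Thus the polynomial $H^{\deg(\varphi)}$, of degree $8$, is the quotient of a $12\times12$ determinant by a $4\times4$ determinant.

**Example 6.2.** On $\mathbb P^3$, formula (3) gives $2d^3-d^2+\binom d3\sim\frac{13}{6}d^3$ rows, compared with $\binom{3d}{3}\sim\frac{27}6d^3$. The same formula gives the following values on $\mathbb P^m$.

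| $m$ | $d$ | $d^m$ | rows of $M_{\nu_0}$ | rows of $M(U)$ |
|---|---|---|---|---|
| 3 | 3 | 27 | 84 | 46 |
| 7 | 2 | 128 | 3 432 | 600 |
| 7 | 3 | 2 187 | 116 280 | 16 356 |
| 15 | 2 | 32 768 | 155 117 520 | 2 017 200 |

## 7. Final remarks

The method of [Bot10] is changed in one place: the syzygies are sought in $U$ instead of $A_{\nu_0}$. The entries remain linear, and the hypotheses on the base locus and the factor $G$ are unchanged. The space $U$ depends on $\varphi$ only through $d$ and the requirement that the parameters $x_i$ avoid the base points. For $d=1$ the ideal $J$ is trivial, and nothing is gained.

Two questions remain open.

- We have not determined the optimal exponential rate for polytopes. It lies between $1+1/\sqrt2=1.707\ldots$ and $\sqrt{11/3}=1.914\ldots$, whereas the full strand has rate $e=2.718\ldots$.
- The lower bounds concern monomial supports. We do not know whether arbitrary subspaces $U$ can give a factor that is subexponential in $m$.
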